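\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\hm}{\mathsf m}
\newcommand{\card}{\operatorname{card}}

\begin{document}

\title[Von Neumann's inequality for weighted shifts on the ball]{Doubly logarithmic failure of von Neumann's inequality for left-invertible weighted shifts on the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_\beta$ be a weighted shift in $d\ge2$ variables which is both a row contraction and a spherical contraction. We show that $S_\beta$ can violate von Neumann's inequality on the Euclidean ball with every constant, even if its weights are bounded below. On polynomials of degree $n$, the best constant for our example is at least a multiple of $(\log\log n)^{1/13}$. This is the correct scale: for every such shift with weights bounded below, the best constant is $O((\log\log n)^{3d})$.
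\end{abstract}

\maketitle

\section{Introduction and preliminaries}

We write $\N$ for the set of non-negative integers and fix an integer $d\ge2$. The standard basis of $\mathbb R^d$ is $\ve_1,\dots,\ve_d$, and $\mathbb R^d$ is ordered coordinatewise. For $x\in\mathbb R^d$, put $|x|=x_1+\dots+x_d$, $\|x\|=\max_i|x_i|$ and, if $|x|>0$, $\wh x=x/|x|$. For a polynomial $f(\zeta)=\sum_\alpha f_\alpha\zeta^\alpha$, let $\|f\|_\infty$ be the supremum of $|f|$ on the Euclidean unit ball $\mathbb B_d$ of $\mathbb C^d$. The letters $c,C$ denote positive constants which may change at each occurrence, and $X\asymp Y$ means $cY\le X\le CY$.

A function $\beta:\N^d\to(0,\infty)$ defines the \emph{weighted shift} $S_\beta=(S_1,\dots,S_d)$ on $\ell^2(\N^d)$ by
\[
S_ie_x=\sqrt{\beta(x+\ve_i)/\beta(x)}\;e_{x+\ve_i},\qquad x\in\N^d,
\]
where $\{e_x\}$ is the standard orthonormal basis. Every commuting weighted shift with non-zero weights is unitarily equivalent to one of these (see \cite{JL}). We call $S_\beta$ \emph{left-invertible} if each $S_i$ is, that is, if the weights are bounded below. As in \cite{DGK}, $S_\beta$ is \emph{doubly contractive} if $\sum_iS_i^*S_i\le I$ and $\sum_iS_iS_i^*\le I$. Equivalently,
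\begin{equation}\label{dc}
\sum_{i=1}^d\frac{\beta(x+\ve_i)}{\beta(x)}\le1,\qquad
\sum_{i:\,x_i\ge1}\frac{\beta(x)}{\beta(x-\ve_i)}\le1,\qquad x\in\N^d.
\end{equation}
The quantity studied in this paper is
\[
K_n(S_\beta)=\sup\{\|f(S_\beta)\|:\ \deg f\le n,\ \|f\|_\infty\le1\}.
\]

On the polydisc, von Neumann's inequality holds for two commuting contractions \cite{A} and fails for three \cite{V}. According to the recent preprint \cite{Tr}, it fails for three with every constant. Weighted shifts behave much better. Answering \cite[Question~36]{Sh}, Hartz \cite{H1} proved that commuting contractive weighted shifts with non-zero weights satisfy the inequality in any number of variables.

On the ball, both conditions in \eqref{dc} are necessary for a dilation to a spherical unitary. The second alone does not give von Neumann's inequality with any constant, as Drury's example \cite{D} shows. Dey, Gupta and Kumar asked whether the two together give the inequality \cite[Question~1]{DGK}, and they proved it for two classes of shifts. Kumar and Mal \cite[Examples~2.1 and~2.2]{KM} then found doubly contractive shifts for which it fails with constant $1$. The violations they exhibit are by factors smaller than $\sqrt{3/2}$. This leaves room for a ball version of Hartz's theorem up to a constant, or up to similarity. To our knowledge, the following has remained open.

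\begin{question}\label{Q}
Is $\sup_nK_n(S_\beta)$ finite for every doubly contractive weighted shift? If not, how fast can $K_n(S_\beta)$ grow?
\end{question}

Our main result answers the first part. For left-invertible shifts, it answers the second part up to the value of an exponent.

\begin{theorem}\label{main}
For every $d\ge2$, the following statements hold.
\begin{itemize}
\item[(i)] There are a left-invertible doubly contractive weighted shift $S_\beta$ in $d$ variables and $c>0$ such that
\[
K_n(S_\beta)\ge c\,(\log\log n)^{1/13},\qquad n\ge16.
\]
\item[(ii)] Every left-invertible doubly contractive weighted shift $S_\beta$ in $d$ variables satisfies
\[
K_n(S_\beta)\le C\,(\log\log n)^{3d},\qquad n\ge16,
\]
where $C$ depends only on $d$ and on a lower bound for the weights.
\end{itemize}
\end{theorem}

\begin{remark}
The shift in (i) is not similar to any tuple having a spherical unitary dilation. We do not determine the best exponent of $\log\log n$, and we do not know whether left-invertibility can be dropped from (ii).
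\end{remark}

The two-variable example of \cite{KM} solves Pascal's recursion with log-convex data. The recursion gives the first inequality in \eqref{dc}, and log-convexity gives the second. Our building block is the binomial kernel, which solves the same recursion but is log-concave. The point is that a constant plus the far tail of this kernel is again log-convex. So the kernel needs a correction only near its centre, and one constant can serve a very large number of kernels on different scales.

The proof of Theorem~\ref{main} is given in Section~\ref{S5}. It has three ingredients:
\begin{itemize}
\item uniformly bounded polynomials on $\mathbb B_2$ with prescribed lacunary coefficients (Proposition~\ref{poly});
\item doubly contractive weights which are large at the corresponding exponents (Theorem~\ref{weights});
\item a factorized estimate for the ratios $\beta(y)/\beta(x)$, which can be summed over scales (Theorem~\ref{key}).
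\end{itemize}

\section{Binomial estimates and lacunary polynomials}\label{S2}

In this section and the next, all constants are absolute. For $\alpha\in\N^2$, put
\[
k(\alpha)=\alpha_1-\alpha_2,\qquad g(\alpha)=2^{-|\alpha|}\binom{|\alpha|}{\alpha_1}.
\]

\begin{lemma}\label{binom}
If $t=|\alpha|\ge1$ and $k=k(\alpha)$, then
\[
c\,t^{-1/2}e^{-k^2/t}\le g(\alpha)\le C\,t^{-1/2}e^{-k^2/2t}.
\]
If also $k^4\le t^3$, then $g(\alpha)\asymp t^{-1/2}e^{-k^2/2t}$.
\end{lemma}

\begin{proof}
By Stirling's formula,
\[
g(\alpha)\asymp\Big(\frac{t}{(1+\alpha_1)(1+\alpha_2)}\Big)^{1/2}e^{-tI(k/t)},\qquad I(s)=\sum_{l\ge1}\frac{s^{2l}}{2l(2l-1)}.
\]
On $[-1,1]$, we have $s^2/2+s^4/12\le I(s)\le s^2/2+s^4/2$. The square root lies between $ct^{-1/2}$ and $1$, and it is at most $Ct^{-1/2}$ if $|k|\le t/2$. If $|k|>t/2$, the term $s^4/12$ supplies the factor $e^{-t/192}\le Ct^{-1/2}$.
\end{proof}

Let $M$ be a sufficiently large integer, and set
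\[
L=M^4,\qquad D=M^6-M^4,\qquad J=\lceil e^D\rceil.
\]
For $j=1,\dots,J$, define
\[
N_j=(d-1)J2^j,\quad u_j=(N_j^2+N_j,\,N_j^2-N_j),\quad y_j=Du_j,\quad w_j=M^6u_j.
\]
Thus $|u_j|=2N_j^2$ and $k(u_j)=2N_j$. The factor $d-1$ is needed only for the passage from two to $d$ variables. Lemma~\ref{binom} gives
\begin{equation}\label{gl}
g(lu_j)\asymp|lu_j|^{-1/2}e^{-l},\qquad l=1,\dots,M^6.
\end{equation}

The next proof uses the Rudin--Shapiro type recursion which Fournier \cite{F} applied on the circle. Here it has to be controlled on all the tori in the sphere at once.

\begin{proposition}\label{poly}
There is a polynomial $f$ in two variables, of degree $|y_J|$, such that $\|f\|_\infty\le e^{11}$ and
\[
f_{y_j}=J^{-1/2}\,2^{|y_j|/2},\qquad j=1,\dots,J.
\]
Moreover, $f$ is a polynomial in $\zeta_1$ and $\zeta_2^{d-1}$.
\end{proposition}

\begin{proof}
Let $m_j(\zeta)=(\sqrt2\,\zeta)^{y_j}$ and $\epsilon=J^{-1/2}$. Define Laurent polynomials by $F_0=0$, $Q_0=1$ and
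\[
F_j=F_{j-1}+\epsilon m_jQ_{j-1},\qquad Q_j=Q_{j-1}-\epsilon m_j^{-1}F_{j-1}.
\]
Note that $y_{j-1}\le y_j$ and $|y_j|=4|y_{j-1}|$. By induction, the exponents of $F_j$, and the negatives of the exponents of $Q_j-1$, lie in $\{\alpha\in\N^2:0\ne\alpha\le y_j\}$. Hence the terms of $m_jQ_{j-1}$ have degree greater than $\deg F_{j-1}$. It follows that $f=F_J$ has the stated degree and coefficients. The last assertion holds because all exponents are integer combinations of the $y_j$.

It suffices to estimate $f$ at points $\zeta$ of the sphere with $\zeta_1\zeta_2\ne0$. Write $2|\zeta_1|^2=e^\sigma/\cosh\sigma$ and $2|\zeta_2|^2=e^{-\sigma}/\cosh\sigma$. Then
\[
\lambda_j:=|m_j(\zeta)|=\exp\big(D(\sigma N_j-N_j^2\log\cosh\sigma)\big).
\]
The exponent is a concave function of $N_j$ vanishing at $0$. So the numbers $\mu_0=1$, $\mu_j=\min(1,\lambda_j)$ are non-increasing. Put $\Lambda_j=\max(1,\lambda_j)$ and $\omega_j=m_j(\zeta)/\lambda_j$. At the point $\zeta$,
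\[
\begin{pmatrix}F_j\\ \mu_jQ_j\end{pmatrix}
=\begin{pmatrix}1&\epsilon\Lambda_j\omega_j\\-\epsilon\Lambda_j^{-1}\overline\omega_j&1\end{pmatrix}
\begin{pmatrix}F_{j-1}\\ \mu_jQ_{j-1}\end{pmatrix}.
\]
If $\Lambda_j=1$, the matrix is $\sqrt{1+\epsilon^2}$ times a unitary. In general, its norm is therefore at most $\sqrt{1+\epsilon^2}+\epsilon(\Lambda_j-1)$. Since $\mu_j\le\mu_{j-1}$, we get
\begin{equation}\label{fb}
|f(\zeta)|\le\exp\Big(\frac12+\epsilon\sum_j(\Lambda_j-1)\Big).
\end{equation}

Suppose that $\lambda_j>1$, and put $\theta_j=\sigma N_j$. Then $\sigma>0$ and $N_j\log\cosh\sigma<\sigma$. As $\log\cosh\sigma\ge\min(\sigma,\sigma^2)/3$, this forces $\theta_j<3$. The inequality $\log\cosh\sigma\ge\sigma^2/2-\sigma^4/12$ now gives
\[
\lambda_j\le\exp\big(D(\theta_j-\theta_j^2/2+7N_j^{-2})\big)\le e\sqrt J.
\]
We use this for the at most three indices with $1/2<\theta_j<3$. If $\theta_j\le1/2$, convexity gives $\lambda_j\le e^{D\theta_j}\le1+2\theta_j\sqrt J$, and these $\theta_j$ have sum at most $1$. Thus $\epsilon\sum_j(\Lambda_j-1)\le2+3e$, and \eqref{fb} finishes the proof.
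\end{proof}

\section{Construction of the weights}\label{S3}

Let $\hm(s,t)=2st/(s+t)$ be the harmonic mean, with $\hm(0,0)=0$. It is concave and homogeneous, hence superadditive. Call $b:\N^2\to(0,\infty)$ \emph{admissible} if, for all $x\in\N^2$,
\begin{itemize}
\item[(A1)] $b(x+\ve_1)+b(x+\ve_2)\le2b(x)$;
\item[(A2)] $b(x)\le\hm(b(x-\ve_1),b(x-\ve_2))$ whenever $x_1,x_2\ge1$;
\item[(A3)] $b(x)\le2b(x+\ve_i)$ for $i=1,2$.
\end{itemize}
In this case, $\beta(x)=2^{-|x|}b(x)$ satisfies \eqref{dc}; on the coordinate axes, the second inequality follows from the first. Also, all weights of $S_\beta$ are at least $1/2$. Positive multiples and pointwise convergent sums of admissible functions are admissible.

The aim of this section is the following result.

\begin{theorem}\label{weights}
For every sufficiently large $M$, there is an admissible function $b_M$ such that $b_M(0)\le2$ and $b_M(y_j)\ge cM$ for $j=1,\dots,J$.
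\end{theorem}

For $x\in\N^2$ with $x\le w_j$, put $\tau=|w_j-x|$ and
\[
h_j(x)=\frac{g(w_j-x)}{Jg(w_j)},\qquad
\gamma_\tau=\frac{|w_j|}{M^3(\tau+1)},\qquad
\phi_j(x)=\frac{h_j(x)}{1+\gamma_\tau h_j(x)}.
\]
We suppress the dependence of $\gamma_\tau$ on $j$. For all other $x\in\N^2$, put $h_j(x)=\phi_j(x)=0$. By \eqref{gl}, for $x\le w_j$,
\begin{equation}\label{hj}
h_j(x)\asymp e^L|w_j|^{1/2}g(w_j-x),\qquad \gamma_\tau\ge\gamma_{\tau+1}\ge\frac1{2M^3}.
\end{equation}
We need two lemmas about these functions.

\begin{lemma}\label{sum}
For every $x\in\N^2$, $\sum_j\phi_j(x)\le CM^3$.
\end{lemma}

\begin{proof}
Put $\theta_j=k(x)/k(w_j)$. At most three indices have $1/4<\theta_j<2$, and for these we use $\phi_j\le2M^3$. Let $j$ be any other index with $x\le w_j$. Then $k=k(w_j-x)$ satisfies
\[
k^2=2M^6(1-\theta_j)^2|w_j|\ge|w_j|,
\]
so $t\mapsto t^{-1/2}e^{-k^2/2t}$ increases on $(0,|w_j|]$. By Lemma~\ref{binom} and \eqref{gl},
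\[
\phi_j(x)\le h_j(x)\le CJ^{-1}\exp\big(M^6(2\theta_j-\theta_j^2)\big).
\]
This is at most $C/J$ if $\theta_j\le0$ or $\theta_j\ge2$. If $0<\theta_j\le1/4$, then by convexity it is at most
\[
CJ^{-1}(1+4\theta_je^{M^6/2})\le C(J^{-1}+4\theta_j).
\]
Since $\theta_{j+1}=\theta_j/2$, these indices contribute at most $C$ in total.
\end{proof}

\begin{lemma}\label{row}
Let $x_1,x_2\ge1$ and $\nu=24\phi_j(x)/L$. Then
\begin{equation}\label{rowj}
\nu+\phi_j(x)\le\hm\big(\nu+\phi_j(x-\ve_1),\,\nu+\phi_j(x-\ve_2)\big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $x\le w_j$. Put $\alpha=w_j-x$, $\tau=|\alpha|$, $k=k(\alpha)$ and $\psi=1/h_j(x)$. Then $1/\phi_j(x)=\chi:=\psi+\gamma_\tau$. Since $g(\alpha)/g(\alpha+\ve_i)=2(\alpha_i+1)/(\tau+1)$, the two numbers $1/\phi_j(x-\ve_i)$ equal $\chi'\pm\Delta$, where
\[
\chi'=\frac{\tau+2}{\tau+1}\psi+\gamma_{\tau+1},\qquad \Delta=\frac{k\psi}{\tau+1}.
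\]
The identity $\gamma_\tau-\gamma_{\tau+1}=\gamma_{\tau+1}/(\tau+1)$ gives
\[
\chi'-\chi=\frac{\psi-\gamma_{\tau+1}}{\tau+1}.
\]
If $\psi\le\gamma_{\tau+1}$, then $\chi'\le\chi$. This is \eqref{rowj} with $0$ in place of $\nu$, and superadditivity gives \eqref{rowj}.

Suppose that $\psi>\gamma_{\tau+1}$. Then $\chi,\chi'\le3\psi$ and $h_j(x)<2M^3$. If $\tau=0$ or $k^2<L\tau/2$, then \eqref{hj} and Lemma~\ref{binom} give $h_j(x)\ge ce^{L/2}$, which is impossible for large $M$. Hence $k^2\ge L(\tau+1)/4$. For $s>0$, we have
\[
\frac1{\nu+1/s}=\frac1\nu-\frac1{\nu^2(s+1/\nu)}.
\]
Taking reciprocals in \eqref{rowj}, we see that it is equivalent to
\[
\hm(\chi'+\Delta+1/\nu,\ \chi'-\Delta+1/\nu)\le\chi+1/\nu,
\]
that is, to $\chi'-\chi\le\Delta^2/(\chi'+1/\nu)$. Now $\chi'+1/\nu\le3\psi+L\psi/8\le L\psi/4$. Therefore
\[
\frac{\Delta^2}{\chi'+1/\nu}\ge\frac{4k^2\psi}{L(\tau+1)^2}\ge\frac{\psi}{\tau+1}\ge\chi'-\chi.\qedhere
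\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weights}]
Let $b_M=1+\sum_{j=1}^J\phi_j$. Since $\phi_j(0)\le h_j(0)=1/J$, we have $b_M(0)\le2$. At $x=y_j$, we have $w_j-x=Lu_j$, so $\gamma_\tau\le1/M$. Also, $h_j(y_j)\asymp M$ by \eqref{gl} and \eqref{hj}. Thus $b_M(y_j)\ge cM$.

By Pascal's rule, $h_j$ satisfies (A1). The function $s\mapsto s/(1+\gamma s)$ is increasing and concave, and it decreases with $\gamma$. As $\gamma_{\tau-1}\ge\gamma_\tau$, each $\phi_j$ satisfies (A1), and so does $b_M$.

By Lemma~\ref{sum}, the numbers $\nu_j=24\phi_j(x)/L$ have sum at most $C/M\le1$. Write $b_M=(1-\sum_j\nu_j)+\sum_j(\nu_j+\phi_j)$. Then (A2) at $x$ follows from Lemma~\ref{row} and superadditivity.

Since $\sum_j1/N_j\le1$, condition (A3) will follow from
\begin{equation}\label{li}
\phi_j(x)\le2\phi_j(x+\ve_i)+1/N_j.
\end{equation}
We may assume that $\alpha=w_j-x\in\N^2$. If $\tau=|\alpha|\le N_j$, then $\phi_j(x)\le1/\gamma_\tau\le1/N_j$. Let $\tau>N_j$. If $\alpha_i\ge\tau/4$, then $h_j(x+\ve_i)=2\alpha_ih_j(x)/\tau\ge h_j(x)/2$ and $\gamma_{\tau-1}\le2\gamma_\tau$, so $\phi_j(x)\le2\phi_j(x+\ve_i)$. Otherwise $|k(\alpha)|>\tau/2$. Since $e^L|w_j|^{1/2}\le N_j^3$, Lemma~\ref{binom} and \eqref{hj} then give $\phi_j(x)\le CN_j^3e^{-N_j/8}\le1/N_j$ for large $M$. This proves \eqref{li}.
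\end{proof}

\section{Structure of doubly contractive weights}\label{S4}

This section is independent of the previous two, and we reuse some of their letters. Let $\beta$ satisfy \eqref{dc} and
\begin{equation}\label{below}
\beta(x+\ve_i)\ge a\beta(x),\qquad x\in\N^d,\ i=1,\dots,d,
\end{equation}
where $a>0$. Constants now depend only on $d$ and $a$. We put $m=d-1$.

Let $G(\alpha)=|\alpha|!/\alpha!$ and $H(\alpha)=\sum_i\alpha_i\log(|\alpha|/\alpha_i)$, where terms with $\alpha_i=0$ are omitted. For $x\le y$ in $\N^d$, define
\[
P(x,y)=G(y-x)\frac{\beta(y)}{\beta(x)},\qquad s(x,y)=e^{H(y-x)}\frac{\beta(y)}{\beta(x)}.
\]
Set $P(x,y)=0$ for all other pairs. For $t\in\N$, put
\[
B_t(x)=\sum_{|y|=|x|+t}P(x,y),\qquad A_t(y)=\sum_{|x|=|y|-t}P(x,y).
\]
Condition \eqref{dc} says that $B_1\le1$ and $A_1\le1$. So $B_t$ and $A_t$ are the probabilities that a forward, respectively backward, killed random walk survives $t$ steps. Counting lattice paths gives
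\begin{equation}\label{CK}
\sum_{|z|=|x|+t}P(x,z)B_l(z)=B_{t+l}(x),\qquad
\sum_{|z|=|y|-t}A_l(z)P(z,y)=A_{t+l}(y).
\end{equation}
In particular, $A_t$ and $B_t$ are non-increasing in $t$, with $A_0=B_0=1$.

Let $\Sigma=\{p\in\mathbb R^d:|p|=1,\ \min_ip_i\ge a/8\}$. For $p\in\Sigma$, write
\[
\beta_p(x)=p^{-x}\beta(x),\qquad \pi_p(x)=x-|x|p.
\]
For $R\ge1$, let $\Pi_R$ be the set of $p\in\Sigma$ with $\min_ip_i\ge a/4$ and $p_1,\dots,p_m\in R^{-1/2}\mathbb Z$. Here is the result of this section.

\begin{theorem}\label{key}
There is a constant $E_0$ with the following property. Let $J\ge1$ be an integer, let $E\ge\max(E_0,\log J)$ be a power of $2$, and let $\mathcal R=\{2^j:j\le J,\ 2^j\ge E^3\}$. Then there are functions $\rho^\pm_{R,p}\ge0$ on $\N^d$, for $R\in\mathcal R$ and $p\in\Pi_R$, such that
\begin{equation}\label{pack}
\sum_{R\in\mathcal R}\sum_{p\in\Pi_R}\rho^\pm_{R,p}\le CE^3,
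\end{equation}
and such that
\begin{equation}\label{fact}
\frac{\beta_p(y)}{\beta_p(x)}\le CE^{2m}\rho^+_{R,p}(x)\,\rho^-_{R,p}(y)
\end{equation}
whenever $x,y\in\N^d$ satisfy
\begin{equation}\label{hyp}
\begin{gathered}
R/4\le|y-x|\le3R,\qquad\|\pi_p(y-x)\|\le3d\sqrt R,\\
A_R(x)<E^{-5d},\qquad B_R(y)<E^{-5d}.
\end{gathered}
\end{equation}
\end{theorem}

We first record some elementary facts. For $p\in\Sigma$ and $0\ne\alpha\in[0,\infty)^d$, let $\kappa_p(\alpha)=\sum_i\alpha_i\log(\wh\alpha_i/p_i)$. This is $|\alpha|$ times the relative entropy of $\wh\alpha$ with respect to $p$. Pinsker's inequality and the bound $\log t\le t-1$ give
\begin{equation}\label{kappa}
\kappa_p(\alpha)\asymp\|\pi_p(\alpha)\|^2/|\alpha|.
\end{equation}
From the definitions, $s(x,y)=e^{-\kappa_p(y-x)}\beta_p(y)/\beta_p(x)$. Hence, for distinct points $v\le z\le w$ with $q=\wh{w-v}\in\Sigma$,
\begin{equation}\label{star}
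s(v,z)\,s(z,w)=s(v,w)\,e^{-\kappa_q(z-v)-\kappa_q(w-z)}.
\end{equation}
Finally, for $0\ne\alpha=y-x\in\N^d$, Stirling's formula gives
\begin{equation}\label{stir}
P(x,y)\ge c|\alpha|^{-m/2}s(x,y),\qquad
P(x,y)\asymp|\alpha|^{-m/2}s(x,y)\ \text{ if }\wh\alpha\in\Sigma.
\end{equation}

\begin{lemma}\label{harnack}
Let $x\le y$ in $\N^d$ and $\alpha=y-x\ne0$. Then the following hold.
\begin{itemize}
\item[(i)] If $\min_i\wh\alpha_i\le a/2$, then $s(x,y)\le Ce^{-c|\alpha|}$.
\item[(ii)] Let $p\in\Sigma$, and let $U$ be a non-empty set of lattice points $z\ne x,y$ with $x\le z\le y$ and $\kappa_p(z-x)+\kappa_p(y-z)\le K$. Then
\[
\frac{\beta_p(y)}{\beta_p(x)}\le\frac{Ce^K|\alpha|^m}{(\card U)^2}\sum_{z\in U}P(x,z)\sum_{z\in U}P(z,y).
\]
\item[(iii)] If $\wh\alpha\in\Sigma$, $|\alpha|\ge C$ and $t\le|\alpha|/2$, then $s(x,y)\le CB_t(x)A_t(y)$.
\item[(iv)] In all cases, $s(x,y)\le C$.
\end{itemize}
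\end{lemma}

\begin{proof}
(i) Suppose that $\alpha_i\le a|\alpha|/2$. By \eqref{below}, $B_1(z)-\frac12P(z,z+\ve_i)\le1-a/2$ for all $z$. Iteration gives $2^{-\alpha_i}P(x,y)\le(1-a/2)^{|\alpha|}$. So $P(x,y)\le(2/e)^{a|\alpha|/2}$, and \eqref{stir} applies.

(ii) By \eqref{stir}, $P(x,z)P(z,y)\ge ce^{-K}|\alpha|^{-m}\beta_p(y)/\beta_p(x)$ for $z\in U$. Take square roots, sum over $U$, and use the Cauchy--Schwarz inequality.

(iii) Take $p=\wh\alpha$. Let $U$ consist of the lattice points $z$ with $|z-x|=\lfloor|\alpha|/2\rfloor$ and $\|\pi_p(z-x)\|\le|\alpha|^{1/2}$. For large $|\alpha|$, these lie between $x$ and $y$, and $\card U\ge c|\alpha|^{m/2}$. By \eqref{kappa}, (ii) applies with $K=C$.

(iv) This follows from (i) and (iii) for large $|\alpha|$, and from $\beta(y)\le\beta(x)$ otherwise.
\end{proof}

Fix $R\in\mathcal R$, and introduce three further scales:
\[
r=R/E^2,\qquad u=R/E,\qquad N=E^3R.
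\]
Call $z\in\N^d$ \emph{good} if $A_N(z)\le1/2$ and $B_N(z)\le1/2$. A point $z\ge x$, $z\ne x$, is \emph{forward exceptional for $x$} if
\[
\sum\Big\{P(z,w):\ |w-z|=N,\ \|\wh{w-z}-\wh{z-x}\|>2\sqrt{E/|z-x|}\Big\}>\frac14.
\]
Similarly, a point $z\le y$, $z\ne y$, is \emph{backward exceptional for $y$} if
\[
\sum\Big\{P(v,z):\ |z-v|=N,\ \|\wh{z-v}-\wh{y-z}\|>2\sqrt{E/|y-z|}\Big\}>\frac14.
\]

\begin{lemma}\label{mass}
Let $u\le t\le N$. Among the points $z$ with $|z-x|=t$, the sum of $P(x,z)$ over the good ones is at most $2(B_u(x)-B_{2N}(x))$. The sum over those which are forward exceptional for $x$ is at most $8de^{-2E}$. The corresponding backward statements hold with $A$ in place of $B$.
\end{lemma}

\begin{proof}
For good $z$, we have $1\le2(1-B_N(z))$. So the first bound follows from \eqref{CK}. For the second, write
\[
P(x,z)P(z,w)=P(x,w)\,\frac{G(z-x)G(w-z)}{G(w-x)}.
\]
The fraction is the probability that a sample of size $t$, drawn without replacement from an urn of composition $w-x$, has composition $z-x$. By Hoeffding's inequality \cite[Theorems~1 and~4]{Ho}, the sample proportion of a given colour differs from its mean by more than $\sigma$ with probability at most $2e^{-2t\sigma^2}$. If $|w-z|=N\ge t$, then
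\[
\|\wh{z-x}-\wh{w-x}\|\ge\tfrac12\|\wh{z-x}-\wh{w-z}\|.
\]
Hence the sum of $P(x,z)P(z,w)$ over the pairs with $|z-x|=t$, $|w-z|=N$ and $\|\wh{w-z}-\wh{z-x}\|>2\sqrt{E/t}$ is at most $2de^{-2E}B_{t+N}(x)$. Markov's inequality gives the second bound. The backward statements have the same proof.
\end{proof}

Now let $x,y$ satisfy \eqref{hyp} for some $p\in\Pi_R$, and put $q=\wh{y-x}$. Then $\|q-p\|\le12d/\sqrt R$. Let $t_1<\dots<t_h$ be the multiples of $r$ in $[\,|x|+u,\,|y|-u\,]$, and define
\[
U_i=\{z\in\mathbb Z^d:\ |z|=t_i,\ \|\pi_q(z-x)\|\le\sqrt r\}.
\]
Note that $r\ge E$ and $\pi_q(y-z)=-\pi_q(z-x)$. So, for large $E_0$, we have $\card U_i\ge cr^{m/2}$, and every $z\in U_i$ satisfies
\begin{equation}\label{cone}
x\le z\le y,\qquad\|\wh{z-x}-q\|\le R^{-1/2},\qquad\|\wh{y-z}-q\|\le R^{-1/2}.
\end{equation}
The next lemma is an intermediate value argument along the segment from $x$ to $y$.

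\begin{lemma}\label{ivt}
If $E_0$ is large enough, then there is an $i$ such that every point of $U_i$ is good, forward exceptional for $x$, or backward exceptional for $y$.
\end{lemma}

\begin{proof}
Suppose that each $U_i$ contains a point $z_i$ of none of these types. Put $z_0=x$. For large $E_0$, we have $z_0\le z_1\le\dots\le z_h\le y$. All normalized differences used below are within $CE^{-1/2}$ of $p$, so they lie in $\Sigma$. As $z_i$ is not good, $B_N(z_i)>1/2$ or $A_N(z_i)>1/2$.

\emph{Step 1.} Suppose that $B_N(z_i)>1/2$. Since $z_i$ is not forward exceptional, \eqref{cone} shows that the points $w$ with
\begin{equation}\label{wi}
|w-z_i|=N,\qquad\|\wh{w-z_i}-q\|\le3\sqrt{E/|z_i-x|}\le3E/\sqrt R
\end{equation}
have total $P(z_i,\cdot)$-mass at least $1/4$. There are at most $C(EN/\sqrt R)^m$ of them. By \eqref{stir}, one of them, say $w_i$, satisfies
\[
s(z_i,w_i)\ge c\big(E\sqrt{N/R}\big)^{-m}=cE^{-5m/2}.
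\]
Likewise, if $A_N(z_i)>1/2$, there is $v_i\in\N^d$ with $s(v_i,z_i)\ge cE^{-5m/2}$ and
\begin{equation}\label{vi}
|z_i-v_i|=N,\qquad\|\wh{z_i-v_i}-q\|\le3\sqrt{E/|y-z_i|}\le3E/\sqrt R.
\end{equation}
Since $aN/8\ge3R$ for large $E_0$, we have $v_i\le x$ and $y\le w_i$.

\emph{Step 2.} We claim that if $A_N(z_i)>1/2$, then
\begin{equation}\label{step}
s(v_i,z_{i-1})\ge cE^{-5m/2}.
\end{equation}
Put $q'=\wh{z_i-v_i}$ and $\gamma=z_i-z_{i-1}$. Then $\|\pi_{q'}(\gamma)\|\le2\sqrt r+|\gamma|\,\|q'-q\|$. If $i\ge2$, then $|\gamma|=r$. If $i=1$, then $u\le|\gamma|\le2u$ and $|y-z_1|\ge R/8$. In both cases, \eqref{vi} gives $\|\pi_{q'}(\gamma)\|\le C|\gamma|^{1/2}$. Also, $\pi_{q'}(z_{i-1}-v_i)=-\pi_{q'}(\gamma)$ and $|z_{i-1}-v_i|\ge|\gamma|$. By \eqref{kappa} and \eqref{star},
\[
s(v_i,z_{i-1})\,s(z_{i-1},z_i)\ge c\,s(v_i,z_i).
\]
Lemma~\ref{harnack}(iv) now yields \eqref{step}.

If $A_N(z_1)>1/2$, then \eqref{step} and Lemma~\ref{harnack}(iii) give $A_R(x)\ge cE^{-5m/2}$. For large $E_0$, this contradicts \eqref{hyp}. Hence $A_N(z_1)\le1/2$. The same argument at the other end, with $w_h$ and $y$ in place of $v_1$ and $x$, shows that $B_N(z_h)\le1/2$. So $A_N(z_h)>1/2$. Consequently, there is an $i$ with $B_N(z_i)>1/2$ and $A_N(z_{i+1})>1/2$.

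\emph{Step 3.} For this $i$, put $z=z_i$, $v=v_{i+1}$, $w=w_i$ and $q''=\wh{w-v}$. By \eqref{wi} and \eqref{vi}, $\|q''-q\|\le CE/\sqrt R$. For $\xi$ on the segment from $x$ to $z$, define
\[
\Omega(\xi)=\kappa_{q''}(\xi-v)+\kappa_{q''}(w-\xi).
\]
By Steps 1 and 2 and \eqref{star},
\begin{equation}\label{flat}
s(v,w)e^{-\Omega(z)}=s(v,z)s(z,w)\ge cE^{-5m}.
\end{equation}
As $s(v,w)\le C$, this implies $\Omega(z)\le CE$. Hence $\|\pi_{q''}(z-v)\|\le C\sqrt{EN}$ by \eqref{kappa}. Moreover,
\[
\|\pi_{q''}(z-x)\|\le\sqrt r+3R\|q''-q\|\le CE\sqrt R.
\]
So along the whole segment, $\wh{\xi-v}$ and $\wh{w-\xi}$ are within $\Delta=C\sqrt{E/N}$ of $q''$.

The gradient of $\kappa_{q''}$ at $\alpha$ has entries $\log(\wh\alpha_l/q''_l)$. If $\|\wh\alpha-q''\|\le\Delta$, then these entries are $O(\Delta)$, and the inner product of the gradient with $q''$ is $O(\Delta^2)$. Writing $z-x=|z-x|q''+\pi_{q''}(z-x)$, we obtain
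\[
|\Omega(x)-\Omega(z)|\le C\big(R\Delta^2+\Delta E\sqrt R\big)\le C.
\]
Thus \eqref{flat} and \eqref{star} give $s(v,x)s(x,w)\ge cE^{-5m}$. By parts (iii) and (iv) of Lemma~\ref{harnack}, $A_R(x)\ge cE^{-5m}$. For large $E_0$, this again contradicts \eqref{hyp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
For $x\in\N^d$, consider the points $z\ge x$ with
\[
|z|\in r\N,\qquad u\le|z-x|\le3R,\qquad\|\wh{z-x}-p\|\le13d/\sqrt R.
\]
Let $\sigma_0^+(x)$, $\sigma_1^+(x)$ and $\sigma_2^+(x)$ be the sums of $P(x,z)$ over, respectively, all such points, the good ones, and those forward exceptional for $x$. Define $\sigma_0^-(y),\sigma_1^-(y),\sigma_2^-(y)$ in the same way, using $y-z$, $P(z,y)$ and backward exceptional points. Put
\[
\rho^\pm_{R,p}=J^{-1}\sigma^\pm_0+\sigma^\pm_1+J\sigma^\pm_2.
\]
For fixed $x$ and $R$, at most $CE^2$ values of $|z|$ occur, and each $z$ occurs for at most $C$ elements $p$ of $\Pi_R$. By Lemma~\ref{mass},
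\[
\sum_{p\in\Pi_R}\rho^+_{R,p}(x)\le CE^2\big(J^{-1}+B_{R/E}(x)-B_{2E^3R}(x)+Je^{-2E}\big).
\]
We sum over the at most $J$ values of $R$. The differences telescope to at most $\log_2(2E^4)$, and $J^2e^{-2E}\le1$. This proves \eqref{pack} for $\rho^+$, and the proof for $\rho^-$ is the same.

Assume \eqref{hyp}. By Lemma~\ref{ivt}, some $U_i$ has a subset $U$, with $\card U\ge cr^{m/2}$, whose points are all of the same one of the three types. By \eqref{cone}, these points occur in the sums above for both $x$ and $y$. By \eqref{kappa}, Lemma~\ref{harnack}(ii) applies to $U$ with $K=C$. It gives
\[
\frac{\beta_p(y)}{\beta_p(x)}\le C\Big(\frac Rr\Big)^m\big(\sigma_1^+(x)\sigma_1^-(y)+\sigma_2^+(x)\sigma_0^-(y)+\sigma_0^+(x)\sigma_2^-(y)\big),
\]
and \eqref{fact} follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{S5}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
We use the notation of Sections~\ref{S2} and~\ref{S3}. For a large $l_0$, put
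\[
b=\sum_{l\ge l_0}l^{-2}b_{2^l},\qquad\beta(x)=2^{-|x|}b(x),\quad x\in\N^2.
\]
The series converges, since $b_M(x)\le2^{|x|}b_M(0)\le2^{|x|+1}$ by (A1). So $b$ is admissible, and $S_\beta$ is left-invertible and doubly contractive. Let $M=2^l$, and let $f$ be the polynomial of Proposition~\ref{poly}. By Theorem~\ref{weights},
\[
\|f(S_\beta)e_0\|^2=\sum_\alpha|f_\alpha|^2\frac{\beta(\alpha)}{\beta(0)}
\ge\frac1J\sum_{j=1}^J\frac{b(y_j)}{b(0)}\ge\frac{cM}{l^2}.
\]
We have $\deg f=2D(d-1)^2J^24^J$, so $\log\log\deg f\le M^6$ for large $M$. Given a large $n$, choose the largest $l$ with $2^{6l}\le\log\log n$. Then
\[
K_n(S_\beta)\ge c\,2^{l/2}/l\ge c(\log\log n)^{1/13}.
\]
The remaining values of $n$ are covered by $K_n\ge1$. This settles the case $d=2$.

For $d>2$, put $x'=x_2+\dots+x_d$ and $\tilde\beta(x)=(d-1)^{-x'}\beta(x_1,x')$. Then $\tilde\beta$ satisfies \eqref{dc}, and its weights are bounded below. Write $f(\zeta_1,\zeta_2)=f_0(\zeta_1,\zeta_2^{d-1})$, and set
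\[
\tilde f(\zeta)=f_0\big(\zeta_1,\,(d-1)^{(d-1)/2}\zeta_2\cdots\zeta_d\big).
\]
Then $\deg\tilde f=\deg f$ and $\|\tilde f(S_{\tilde\beta})e_0\|=\|f(S_\beta)e_0\|$. The inequality of arithmetic and geometric means gives $\|\tilde f\|_\infty\le\|f\|_\infty$. Hence $S_{\tilde\beta}$ has the required property.
\end{proof}

We return to the setting of Section~\ref{S4}, and identify functions on $\N^d$ with diagonal operators. For $l\in\N$, put
\[
D_l=B_{2^l-1}-B_{2^{l+1}-1},\qquad D_l'=A_{2^l-1}-A_{2^{l+1}-1}.
\]
The last lemma is a dyadic localization of the backward shift model of Drury \cite{D} and of M\"uller and Vasilescu \cite{MV}.

\begin{lemma}\label{hardy}
If $F$ is a polynomial of degree at most $2^{l+1}$ and $\xi\in\ell^2(\N^d)$, then
\[
\|D_l^{1/2}F(S_\beta)\xi\|\le C\|F\|_\infty\|(D_l+D_{l+1})^{1/2}\xi\|.
\]
The same holds with $F(S_\beta)^*$ and $D'$ in place of $F(S_\beta)$ and $D$.
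\end{lemma}

\begin{proof}
By \eqref{CK}, the square of the left-hand side equals
\[
\sum_w(1-B_1(w))\beta(w)\sum_yG(w-y)\Big|\sum_{x\le y}F_{y-x}\,\xi_x\,\beta(x)^{-1/2}\Big|^2,
\]
where $y\le w$ and $2^l\le|w-y|+1<2^{l+1}$. Only the points $x$ with $2^l\le|w-x|+1<2^{l+2}$ contribute. In the Hardy space of $\mathbb B_d$, the monomials are orthogonal, and $\zeta^\alpha$ has squared norm $1/\omega(\alpha)$, where $\omega(\alpha)=\binom{|\alpha|+m}{m}G(\alpha)$ (see \cite[Section~1.4]{R}). Multiplication by $F$ on that space has norm at most $\|F\|_\infty$. Transposing its matrix, we obtain
\[
\sum_{y\le w}\omega(w-y)\Big|\sum_{x\le y}F_{y-x}c_x\Big|^2\le\|F\|_\infty^2\sum_{x\le w}\omega(w-x)|c_x|^2
\]
for all scalars $c_x$. Take $c_x=\xi_x\beta(x)^{-1/2}$ for the contributing $x$, and $c_x=0$ otherwise. On the ranges in question, $\omega\asymp2^{lm}G$. Summing over $w$ and using \eqref{CK} again gives the first estimate. For the adjoint, repeat the argument with the order reversed and with $1/\beta$ and $A$ in place of $\beta$ and $B$.
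\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
It suffices to obtain a uniform bound for $\theta S_\beta$, $1/2\le\theta<1$. We may therefore assume \eqref{below}, with a fixed $a$, and also that $A_t,B_t\to0$ as $t\to\infty$. Write $S=S_\beta$. Let $\deg f\le n$ and $\|f\|_\infty\le1$. Put $J=\lceil\log_2n\rceil$, let $E$ be the least power of $2$ with $E\ge\max(E_0,\log J)$, and put $\delta=E^{-5d}$. We show that $\|f(S)\|\le CE^{3d}$.

\emph{Step 1. Reduction to \eqref{hyp}.} As in the Besov space estimates of \cite{H2}, we split $f$ dyadically by degree. Let $f^{[l]}$ be the de la Vall\'ee Poussin mean which keeps the homogeneous parts of degree at most $2^l$, removes those of degree at least $2^{l+1}$, and has linear multipliers in between. Then $\|f^{[l]}\|_\infty\le3$. The polynomial $f^{(j)}=f^{[j]}-f^{[j-1]}$ has terms only in degrees between $2^{j-1}$ and $2^{j+1}$, and it vanishes for $j>J$.

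With $\vartheta(t)=\min(1,t/\delta)$, define
\[
\lambda_l=\vartheta(B_{2^l-1})-\vartheta(B_{2^{l+1}-1}),\qquad
\mu_l=\vartheta(A_{2^l-1})-\vartheta(A_{2^{l+1}-1}).
\]
Then $0\le\lambda_l\le D_l/\delta$, $0\le\mu_l\le D'_l/\delta$ and $\sum_l\lambda_l=\sum_l\mu_l=1$. The function $\lambda_{<j}=\sum_{l<j}\lambda_l$ vanishes outside $\{B_{2^j}<\delta\}$. Similarly, $\mu_{<j}$ vanishes outside $\{A_{2^j}<\delta\}$.

In the sum $f(S)=\sum_{l,k}\lambda_lf(S)\mu_k$, substitute $f=f^{[\max(l,k)]}+\sum_{j>\max(l,k)}f^{(j)}$. This gives the entrywise identity
\[
f(S)=\sum_l\lambda_lf^{[l]}(S)\mu_{<l+1}+\sum_k\lambda_{<k}f^{[k]}(S)\mu_k+\sum_{j=1}^J\lambda_{<j}f^{(j)}(S)\mu_{<j}.
\]
Let $\xi,\eta$ be finitely supported unit vectors. By Lemma~\ref{hardy}, the first sum contributes at most
\[
C\delta^{-1/2}\sum_l\|(D_l+D_{l+1})^{1/2}\xi\|\,\|\lambda_l^{1/2}\eta\|\le CE^{5d/2}
\]
to $|\langle f(S)\xi,\eta\rangle|$. The second sum obeys the same bound. It remains to estimate the third.

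\emph{Step 2. Small scales.} We have $\|\zeta^\alpha\|_\infty=e^{-H(\alpha)/2}$. So Cauchy's estimate gives $|f^{(j)}_\alpha|\le6e^{H(\alpha)/2}$, and hence
\begin{equation}\label{mono}
|f^{(j)}_\alpha|\,\|S^\alpha\|\le6\sup_xs(x,x+\alpha)^{1/2}.
\end{equation}
By Lemma~\ref{harnack}(iv), $\|f^{(j)}(S)\|\le C2^{jd}$. The indices with $2^j<E^3$ therefore contribute at most $CE^{3d}$.

\emph{Step 3. Localization in direction.} Let $R=2^j\in\mathcal R$. Fix a non-negative $\varphi\in C_c^\infty((-1,1)^m)$ whose integer translates sum to $1$. Fix also $\psi\in C_c^\infty((0,\infty))$ with $\psi=1$ on $[1/2,2]$, and put $\Phi(v,t)=\varphi(v/t)\psi(t)$. For $p\in\Pi_R$, define
\[
\Lambda_p\alpha=\Big(\frac{\pi_p(\alpha)_1}{\sqrt R},\dots,\frac{\pi_p(\alpha)_m}{\sqrt R},\frac{|\alpha|}R\Big),\qquad
F_p(\zeta)=\sum_\alpha\Phi(\Lambda_p\alpha)f^{(j)}_\alpha\zeta^\alpha.
\]
The map $\Lambda_p$ is linear. Fourier inversion for $\Phi$ therefore represents $F_p$ as an integral of coordinatewise rotations of $f^{(j)}$ against a measure of total variation at most $C$. Thus $\|F_p\|_\infty\le C$.

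For the exponents $\alpha$ of $f^{(j)}$, the sum $\sum_p\Phi(\Lambda_p\alpha)$ lies in $[0,1]$. If $E_0$ is large, it equals $1$ whenever $\min_i\wh\alpha_i>a/2$. By \eqref{mono} and Lemma~\ref{harnack}(i),
\[
\Big\|f^{(j)}(S)-\sum_{p\in\Pi_R}F_p(S)\Big\|\le CR^de^{-cR}.
\]
These errors have a bounded sum over $j$.

\emph{Step 4. Localization in position.} The $(y,x)$ entry of $F_p(S)$ is
\[
\beta_p(y)^{1/2}\,\big[(F_p)_{y-x}\,p^{(y-x)/2}\big]\,\beta_p(x)^{-1/2}.
\]
The middle factor is a convolution kernel on $\mathbb Z^d$. Its symbol is the restriction of $F_p$ to the torus $\{\zeta:|\zeta_i|^2=p_i\}$, which lies in the sphere. So this convolution has norm at most $C$.

Partition $\N^d$ into tiles, namely the preimages under $\Lambda_p$ of the cubes of a grid of side $1/8$. Call a pair of tiles $(I,I')$ \emph{linked} if $(F_p)_{y-x}\ne0$ for some $x\in I$ and $y\in I'$. Each tile belongs to at most $C$ linked pairs. For a linked pair, all $x\in I$ and $y\in I'$ satisfy the first line of \eqref{hyp}.

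Put $\xi'=\mu_{<j}\xi$ and $\eta'=\lambda_{<j}\eta$. The second line of \eqref{hyp} holds whenever $\xi'_x\eta'_y\ne0$. By \eqref{fact}, a linked pair contributes to $|\langle F_p(S)\xi',\eta'\rangle|$ at most
\begin{multline*}
C\Big(\sum_{x\in I}\sum_{y\in I'}|\xi'_x|^2|\eta'_y|^2\frac{\beta_p(y)}{\beta_p(x)}\Big)^{1/2}\\
\le CE^m\Big(\sum_{x\in I}|\xi_x|^2\rho^+_{R,p}(x)\Big)^{1/2}\Big(\sum_{y\in I'}|\eta_y|^2\rho^-_{R,p}(y)\Big)^{1/2}.
\end{multline*}
Sum over the linked pairs, over $p\in\Pi_R$ and over $R\in\mathcal R$. By the Cauchy--Schwarz inequality and \eqref{pack}, the total is at most $CE^{m+3}$.

Altogether, $\|f(S)\|\le C(E^{5d/2}+E^{3d}+E^{d+2})\le CE^{3d}$. Since $E\le C\log\log n$, the proof is complete.
\end{proof}

\end{document}
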